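\documentclass[a4paper]{article}

\usepackage[centertags]{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{plain}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{Pro}[Def]{Proposition}
\newtheorem{Teo}[Def]{Theorem}
\theoremstyle{remark}
\newtheorem{Rem}[Def]{Remark}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Cl}{{\mathit{Cl}}}
\newcommand{\Eff}{{\mathit{Eff}}}
\newcommand{\D}{{\mathbf D}}
\newcommand{\Du}{{\mathbb D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eps}{\epsilon}
\newcommand{\spe}{\rightsquigarrow}

\begin{document}

\title{Universality of the specialization of Enriques diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

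\begin{abstract}
The variety $X_{r-1}$ of ordered clusters of $r$ points of a smooth surface is a disjoint union of smooth subvarieties $\Cl(\D)$, one for each ordered Enriques diagram $\D$. We show that every affine scheme of finite type over $\Z$ occurs, up to a smooth surjective morphism, as an intersection $\overline{\Cl(\D)}\cap\Cl(\D')$. We show also that deciding whether $\Cl(\D')\subset\overline{\Cl(\D)}$ is equivalent, in polynomial time, to deciding whether the origin lies in the closure of the image of a polynomial map. In particular the question is NP-hard, and we determine all the ways in which its answer can depend on the characteristic. The $\Cl(\D)$ form a stratification if and only if $r\le5$.
\end{abstract}

\section*{Introduction}

The ordered clusters of $r$ proper or infinitely near points of a smooth surface $S$ are the points of a smooth variety $X_{r-1}$. It is obtained by the iterated blowing-ups of Kleiman \cite{Kle81}, and its universal property was established by Harbourne \cite{Har88}. Ro\'e \cite{Roe} proved that the clusters with a given ordered Enriques diagram $\D$ form a smooth irreducible locally closed subvariety $\Cl(\D)$, and Kleiman and Piene \cite{KP11} extended this to families of surfaces.

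One says that $\D$ \emph{specializes} to $\D'$, and writes $\D\spe\D'$, if $\Cl(\D')\subset\overline{\Cl(\D)}$. The central problem of \cite{Roe} is to read this relation from the diagrams. If $P$ and $P'$ are their proximity matrices, a necessary condition is that ${P'}^{-1}P$ have no negative entries. Ro\'e shows that it is sufficient when $\D$ is \emph{prime}, which is the case if $\D$ is unibranched or has at most one satellite, and he gives some sufficient conditions for other diagrams. He also presents a computer calculation with seven points to show that $\overline{\Cl(\D)}$ may meet $\Cl(\D')$ without containing it, so that the $\Cl(\D)$ do not form a stratification. Specialization was then used by Alberich-Carrami\~nana and Ro\'e \cite{AR05} to produce adjacencies of plane curve singularities. Some related notions of adjacency do have simple numerical characterizations: linear adjacency \cite{AR05}, and adjacency fixing the free points \cite{FPP17}. For specialization we know of no criteria beyond those of \cite{Roe}.

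Here we determine how complicated the relative position of two varieties $\Cl(\D)$ can be. There are three main results, valid in all characteristics.
\begin{enumerate}
\item For every affine scheme $Z$ of finite type over $\Z$ there are diagrams $\D$, $\D'$ such that, over every algebraically closed field $k$, the scheme $\overline{\Cl(\D)}\cap\Cl(\D')$ is smooth and surjective over $Z_k$ (Theorem \ref{murphy}). So these intersections obey Murphy's law in the sense of Vakil \cite{Vak06}.
\item Deciding whether $\D\spe\D'$ is equivalent, by polynomial time reductions which do not depend on $k$, to deciding whether $0$ belongs to the closure of the image of a polynomial map (Theorem \ref{aps}). Consequently no criterion for specialization is valid in all characteristics, and in no characteristic is there one which can be checked in polynomial time, unless $\mathrm{P}=\mathrm{NP}$.
\item The $\Cl(\D)$ stratify $X_{r-1}$ if and only if $r\le5$. This is also the exact range in which the matrix condition is sufficient, and in which specialization is independent of the characteristic (Theorem \ref{few}).
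\end{enumerate}

Section \ref{pre} recalls the results of \cite{Roe} that we need and introduces coordinates on $X_{r-1}$. Section \ref{sfew} deals with diagrams with few vertices. In section \ref{line} we encode polynomial equations by relations of a special form between distinct points of a line. The idea of such an encoding goes back to von Staudt and is the basis of the universality theorem of Mn\"ev \cite{Mne88}; as in the versions of that theorem for schemes (\cite{Laf03}, \cite{LV13}), we use free auxiliary parameters to keep the points distinct. Section \ref{combs} contains the main construction, a family of clusters in which any number of these relations can be tested, one after another, on the same set of points. It is applied in section \ref{smurphy} to prove the first result and in section \ref{saps} to prove the second. In section \ref{unord} we show that the problem does not become easier if the orderings are forgotten.

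\section{Preliminaries}
\label{pre}

Throughout, $k$ is an algebraically closed field and $S$ is a smooth irreducible projective surface over $k$, or a nonempty open subset of one. For generalities on clusters see \cite{Cas00}. An \emph{ordered cluster} is a sequence $K=(p_1,\dots,p_r)$ with $p_i\in S_{i-1}$, where $S_0=S$ and $S_i$ is the blowing-up of $S_{i-1}$ at $p_i$. We put $S_K=S_r$. On any later surface, $E_i$ and $\tilde E_i$ denote the total and the strict transform of the exceptional curve of $p_i$. The point $p_j$ is \emph{infinitely near} to $p_i$, written $p_i<p_j$, if it lies on $E_i$. It is \emph{proximate} to $p_i$, written $p_i\prec p_j$, if it lies on $\tilde E_i$. A point proximate to zero, one or two points is called a \emph{root}, a \emph{free} point or a \emph{satellite}; thus, unlike \cite{Roe}, we do not count the roots as free.

The \emph{ordered Enriques diagram} $\D$ of $K$ is the list of vertices $p_1,\dots,p_r$ together with the relation $\prec$, which determines $<$. Its \emph{proximity matrix} $P$ has entry $1$ on the diagonal, entry $-1$ in position $(j,i)$ if $p_i\prec p_j$, and $0$ elsewhere. Its \emph{dimension} $\dim\D$ is $2r$ minus the number of proximities. We write $\D^m$ for the diagram of the first $m$ vertices. For an arbitrary cluster $K$ of $r$ points, consider on $S_K$ the divisors
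$$
E_i^{\D}=E_i-\sum_{p_i\prec p_j\text{ in }\D}E_j ,
$$
and let $\Eff(\D)\subset X_{r-1}$ be the set of clusters for which they are all effective.

\begin{Pro}[{\cite[section 2]{Roe}}]
\label{roe}
Let $\D$ be an ordered Enriques diagram.
\begin{enumerate}
\item $\Cl(\D)$ is locally closed, smooth and irreducible, of dimension $\dim\D$.
\item $\Eff(\D)$ is closed. It is the union of those $\Cl(\D')$ for which ${P'}^{-1}P$ has no negative entries.
\item $\Eff(\D)=\overline{\Cl(\D)}$ if and only if $\dim\D'<\dim\D$ for all $\D'\ne\D$ in this union. In that case $\D$ is called \emph{prime}.
\end{enumerate}
\end{Pro}

The varieties $\Cl(\D)$ and $\overline{\Cl(\D)}$ carry the reduced structure, and their intersections are taken as schemes.

\begin{Rem}
\label{plane}
All our questions reduce to the case $S=\A^2$. Indeed, let $W\subset S$ be open and nonempty, and let $W\to\A^2$ be \'etale. The clusters of $W$ whose roots have distinct images form an open set $\Omega\subset X_{r-1}$, which meets every $\Cl(\D)$. Blowing up commutes with \'etale base change, so taking images is an \'etale morphism from $\Omega$ to the variety of clusters of $\A^2$, and it preserves diagrams. On $\Omega$, the schemes $\Cl(\D)$ and $\overline{\Cl(\D)}$ are therefore the preimages of the corresponding schemes for $\A^2$. Since $\Cl(\D')$ is irreducible, the relation $\D\spe\D'$ does not depend on $S$. Moreover, every cluster with one root belongs to some $\Omega$, and every cluster of $\A^2$ with one root has a translate in the image of $\Omega$.
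\end{Rem}

Given $\D'$, let $U(\D')$ be the set of clusters in which $p_i<p_j$ holds only if it holds in $\D'$. It is an open neighbourhood of $\Cl(\D')$, because $p_j\in E_i$ is a closed condition. If $p_i$ and $p_{i+1}$ are incomparable in $\D'$, then over $U(\D')$ they give disjoint sections of the family of the surfaces $S_{i-1}$, and these can be blown up in either order. Any two orderings of the vertices which refine $<$ (the \emph{admissible} orderings) are related by such exchanges. This proves the following lemma; compare \cite[section 4]{KP11}.

\begin{Lem}
\label{reorder}
If $\D''$ is obtained from $\D'$ by changing the admissible ordering, then renumbering the points is an isomorphism $U(\D')\to U(\D'')$. \qed
\end{Lem}

On the blowing-up of a plane with coordinates $(x,y)$ at a point $(a,c)$ we use the two systems of coordinates
$$
\text{(I)}\quad\Bigl(x,\ \frac{y-c}{x-a}\Bigr),
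\qquad\qquad
\text{(II)}\quad\Bigl(\frac{x-a}{c-y},\ y\Bigr),
$$
and we call the new coordinates $(x,y)$ again. The first system identifies with $\A^2$ the complement of the strict transform of the line $x=a$, and the exceptional curve has equation $x=a$ in it. The second does the same with $y=c$.

Let $S=\A^2$, let $\D'$ have one root, and choose one of the substitutions (I), (II) for each vertex having successors. For $K\in U(\D')$, the point $p_j$ is a proper point of the surface obtained by blowing up only those points of $K$ whose vertices precede $p_j$ in $\D'$. Define the \emph{chart} of $p_1$ to be $\A^2$. If $p_i$ lies in its chart, the chosen substitution, centred at $p_i$, gives the \emph{chart following} $p_i$; this is by definition the chart of all immediate successors of $p_i$ in $\D'$.

\begin{Lem}
\label{coord}
The clusters of $U(\D')$ all of whose points lie in their charts form an open set, and the coordinates of the points define an open immersion of this set in $\A^{2r}$.
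\end{Lem}
\begin{proof}
Use induction on $r$, and let $U$ be the open set for the first $r-1$ points. Recall that $X_{r-1}\to X_{r-2}$ is the family of the surfaces $S_{r-1}$. Restrict it to $U$ and remove the $E_i$ for which $p_i\not<p_r$ in $\D'$. What is left is open in the family obtained by blowing up only the predecessors of $p_r$. In the latter, the charts of $p_r$ form an open set which the coordinates identify with $U\times\A^2$.
\end{proof}

Finally, let $\K$ be an algebraic closure of $k((t))$, with its non-archimedean absolute value, and let $\m=\{a\in\K : |a|<1\}$. We say that $a\in\K^N$ \emph{tends to} $a_0\in k^N$ if all coordinates of $a-a_0$ are in $\m$. A point belongs to the closure of a constructible set $C\subset\A^N$ if and only if some point of $C(\K)$ tends to it.

\section{Diagrams with few vertices}
\label{sfew}

\begin{Teo}
\label{few}
If $r\le5$, every ordered Enriques diagram with $r$ vertices is prime. Hence the $\Cl(\D)$ stratify $X_{r-1}$, and $\D\spe\D'$ if and only if ${P'}^{-1}P$ has no negative entries. If $r\ge6$, both conclusions fail in every characteristic, and there are diagrams with $r$ vertices such that $\D\spe\D'$ if and only if $\operatorname{char}k\ne2$.
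\end{Teo}

\begin{proof}[Proof for $r\le5$]
Let $K\in\Eff(\D)$ have diagram $\D'\ne\D$, and put $d_m=\dim\D^m-\dim{\D'}^m$. We must show that $d_r>0$. Write $V_i^m$ for the effective divisor $E_i^{\D^m}$ on $S_m$. For $i\le m$, the coefficient of $E_{m+1}$ in $V_i^{m+1}$ is the multiplicity of $V_i^m$ at $p_{m+1}$, diminished by one if $p_i\prec p_{m+1}$ in $\D$.

Call $i<j$ \emph{adjacent} in $\D^m$ if $p_i\prec p_j$ and no vertex of $\D^m$ is proximate to both. Call $m$ \emph{bad} if $V_i^m$ and $V_j^m$ have a common component for some such pair. A vertex which is not a root of $\D$ is not a root of $\D'$. So $d_{m+1}\ge d_m-1$, with equality only if $p_{m+1}$ is a satellite in $\D$ and free in $\D'$, and then $m$ is bad. If $\D^m={\D'}^m$ and $\D^{m+1}\ne{\D'}^{m+1}$, then $V_i^m=\tilde E_i$ for all $i$, whence $d_{m+1}\ge1$. So we are done if no $m<r$ is bad.

For an adjacent pair, $E_i-V_i^m-V_j^m$ is the sum of the $E_l$ with $p_i\prec p_l$, $l\ne j$, or $p_j\prec p_l$ in $\D^m$. Hence a common component is a multiple component of $E_i$. For $m\le3$ a divisor $E_i$ on $S_m$ is nonreduced in just one case: $m=3$, the point $p_3$ is a satellite of $K$, and the divisor is $E_1=\tilde E_1+\tilde E_2+2E_3$. Then ${\D'}^3$ has three proximities.

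Suppose that $3$ is bad, because of the pair $(1,j)$. Every $E_l$ contains $E_3$, so the above sum is empty and $p_1\prec p_j$ is the only proximity of $\D^3$. Thus $d_3=2$. If $d_4<d_3$, then $p_4$ is proximate to $p_1$ and $p_j$ in $\D$, and in $K$ it is a free point of $E_3$, where $V_1^3$ and $V_j^3$ have multiplicity one. So $V_4^4=E_4$ is a component of neither $V_1^4$ nor $V_j^4$. As the adjacent pairs of $\D^4$ are $(1,4)$ and $(j,4)$, the index $4$ is not bad. Hence $d_m$ drops at most once, and $d_r\ge1$.

Suppose finally that $3$ is not bad, and $4$ is bad because of the pair $(i,j)$. It suffices to see that $d_4\ge2$. If some $V_l^3$ is nonreduced, then $l=1$, no vertex of $\D^3$ is proximate to $p_1$, and $d_4\ge d_3\ge2$. So assume that all $V_l^3$ are reduced. Since $3$ is not bad, the common component of $V_i^4$ and $V_j^4$ is $E_4$. If $j=4$, then $V_i^3$ is singular at $p_4$. If $j\le3$, then $V_i^3$ and $V_j^3$ go through $p_4$ and have no common component. In both cases $p_4$ is a satellite in $\D'$.

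It is not a satellite in $\D$. For suppose it is proximate in $\D$ to $p_l$ and $p_{l'}$. One of these indices, say $l$, belongs to $\{i,j\}$. Then $V_l^3$ is singular at $p_4$, so it contains both exceptional components through $p_4$, and it shares one of them with $V_{l'}^3$. This would make $3$ bad. Therefore $d_4\ge d_3+1$, which is enough if $\D^3\ne{\D'}^3$. If $\D^3={\D'}^3$, the $V_l^3=\tilde E_l$ are smooth. Then $j\le3$, $p_4=\tilde E_i\cap\tilde E_j$, and $p_4$ must be a root of $\D$, so $d_4=2$.
\end{proof}

\begin{proof}[Proof for $r\ge6$]
Appending a root to a diagram replaces $\overline{\Cl(\D)}$ by its preimage in $X_r$. So we may assume that $r=6$, and also that $S=\A^2$. Let $\D$ be the diagram of two cusps (compare the first example of a non-prime diagram in \cite[section 2]{Roe}), ordered so that its proximities are
$$
p_1\prec p_3,\qquad p_2\prec p_4,\qquad p_1,p_3\prec p_5,\qquad p_2,p_4\prec p_6 .
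$$
Use the substitution (I) at $p_1,p_2$ and (II) at $p_3,p_4,p_5$. A dense open subset of $\Cl(\D)$ is given by
$$
p_1=(a,c_1),\quad p_2=(a+\lambda\eps^2,c_2),\quad p_3=(a,c),\quad p_4=(\lambda\eps,c-\eps),\qquad \lambda\eps\ne0,
$$
each point being written in the chart following the previous one. In the chart following $p_4$, the curves $\tilde E_1$, $\tilde E_2$, $\tilde E_3$, $E_4$ are respectively
$$
x=\frac{-\lambda\eps}{c-\eps-y},\qquad x=\frac{-\lambda\eps}{c-y},\qquad y=c,\qquad y=c-\eps .
$$
So in this chart $p_5=(\lambda,c)$ and $p_6=(-\lambda,c-\eps)$, whereas in the chart following $p_5$ we have $p_6=(-2\lambda/\eps,c-\eps)$.

For $\eps=0$ the first four points satisfy $p_1\prec p_2\prec p_3$ and $p_2,p_3\prec p_4$. The curve $E_4$ is then $y=c$; it meets $\tilde E_2$ at $x=0$ and $\tilde E_3$ at infinity. Extend this diagram of four vertices in three ways:
$$
\D_1:\ p_4\prec p_5,p_6;\qquad
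\D_2:\ p_4\prec p_5\prec p_6;\qquad
\D_3:\ p_2,p_4\prec p_5,\ \ p_5\prec p_6 .
$$
Let $x_5,x_6$ be the abscissae of $p_5,p_6$ in the coordinates of Lemma \ref{coord}. On $\Cl(\D_1)$ they are any two distinct nonzero numbers, and $\overline{\Cl(\D)}$ cuts out the locus $x_5+x_6=0$. This is a nonempty proper subset if $\operatorname{char}k\ne2$. On $\Cl(\D_2)$ the only condition is $x_5\ne0$, and in characteristic $2$ the closure cuts out the nonempty proper subset $x_6=0$. So there is never a stratification, and by Proposition \ref{roe} the matrix condition is not sufficient. On $\Cl(\D_3)$ the conditions are $x_5=0$, $x_6\ne0$. In characteristic $2$ these clusters are not in $\overline{\Cl(\D)}$. In any other characteristic they all are, as one sees by taking $\lambda=-x_6\eps/2$ and $\eps=t$.
\end{proof}

\begin{Rem}
This proof does not use the example with seven points of \cite[section 3]{Roe}. In the preprint version, that example rests on two components with equations $x_4+x_6=0$ and $y_6+x_6y_7=0$. According to the table of equations given there, these appear to express the proximities $p_1\prec p_6$ and $p_3\prec p_7$, in which case they do not meet the variety of clusters in question. In any event, the statement that there is no stratification is confirmed by Theorem \ref{few}.
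\end{Rem}

\section{Relations between points of a line}
\label{line}

Fix $n\ge2$. A \emph{configuration} is a sequence $b=(b_0,\dots,b_n)$ of pairwise distinct numbers with $b_0=0$. Let $\tilde M$ be the variety of all configurations, and $M\subset\tilde M$ the subvariety where $b_1=1$. A \emph{relation} is a triple $R=(i,j,L)$, where $i\ne j$ are indices and $L$ is a nonempty subset of $\{0,\dots,n\}\setminus\{i,j\}$. We attach to it the function
$$
\rho_R(b)=-\prod_{l\in L}\frac{b_i-b_l}{b_j-b_l}.
$$
It is a nonconstant unit on $\tilde M$, invariant under scaling. The \emph{equation} of $R$ is $\rho_R-1=0$. For a sequence of relations $R_\sigma=(i_\sigma,j_\sigma,L_\sigma)$, $1\le\sigma\le s$, we write $\rho_\sigma=\rho_{R_\sigma}$. The sequence is \emph{triangular} if each $L_\sigma$ contains an index $\ge2$, called its \emph{pivot}, which does not occur in $R_1,\dots,R_{\sigma-1}$.

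Polynomials with integer coefficients will be given by \emph{circuits}, that is, by sequences of additions, subtractions and multiplications starting from the variables and $1$.

\begin{Pro}
\label{encode}
From a circuit for $f_1,\dots,f_g\in\Z[\xi_1,\dots,\xi_e]$ one can compute in polynomial time an integer $n$, a triangular sequence $R_1,\dots,R_s$, further relations $R_{s+1},\dots,R_{s+g}$, and indices $u_\nu,v_\nu,w_\nu\ge2$ for $1\le\nu\le g$, with the following properties over every $k$. The subscheme $V\subset M$ defined by $R_1,\dots,R_s$ has an open immersion in some $\A^e\times\A^N$, and
\begin{enumerate}
\item the projection $\xi:V\to\A^e$ is surjective;
\item the $b_{u_\nu}$, $b_{v_\nu}$ are $2g$ distinct coordinates of $\A^N$, and $b_{w_\nu}=b_{u_\nu}+b_{v_\nu}+f_\nu(\xi)$ on $V$;
\item on $V$, the function $\rho_{s+\nu}-1$ is $f_\nu(\xi)$ times a unit.
\end{enumerate}
\end{Pro}

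\begin{proof}
We first build a list of polynomials in $\xi$ and in auxiliary indeterminates, beginning with $0,1$. For every $k$ and every value of $\xi$ in $k^e$, its entries will be pairwise distinct as polynomials in the auxiliary indeterminates. Say that entries $(u,v,w)$ \emph{represent} a polynomial $F$ if $u,v$ are distinct auxiliary indeterminates not occurring in $F$, and $w=u+v+F$. We start by appending, with new indeterminates, a triple representing each $\xi_i$. After that we only append new indeterminates and results of the two \emph{operations}
$$
c=p+q-a,\qquad c=pq/a,
$$
where $p,q,a$ are three distinct entries, which are nonzero in the second case.

\emph{Signed sums.} Any sum of terms $\pm p$, where the $p$ are nonzero entries already in the list, can be represented with new indeterminates. To do so, append new indeterminates $u,v$ and $u+v-0$, which represent $0$. If $(u,v,w)$ represents a partial sum $F$ and the next term is $\pm p$, append new indeterminates $u',v'$ and
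$$
w_1=w+u'-u,\qquad w_2=w_1+p-0\ \text{ or }\ w_1+0-p,\qquad w'=w_2+v'-v .
$$
Then $(u',v',w')$ represents $F\pm p$. The five new entries differ from the old ones because they involve $u'$ or $v'$. They differ from each other because $p$, $v+F$ and $v+F\pm p$ are nonzero, as $v$ occurs in neither $F$ nor $p$. In particular we can represent $1$, and sums and differences of represented polynomials.

\emph{Products.} If $F$ and $F'$ are represented, apply the previous step to each of their triples to get triples $(u,v,w)$ and $(u',v',w')$ with four new indeterminates. All entries so far have degree at most one in these. Append the nine products $pq/1$ with $p\in\{u,v,w\}$ and $q\in\{u',v',w'\}$. Their parts of degree two in $u,v,u',v'$ are nonzero and distinct in every characteristic, so the entries remain distinct. Now $FF'$ is a signed sum of these products.

Following the circuit, we obtain triples representing the $f_\nu$, and we may assume that they use distinct indeterminates. Their positions in the list are $u_\nu,v_\nu,w_\nu$.

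\emph{The relations.} Consider one operation and put $\phi(z)=(p-z)/(q-z)$. We have
\begin{align*}
(p-a)(p-c)-(q-a)(q-c)&=(p-q)(p+q-a-c),\\
q(p-a)(p-c)-p(q-a)(q-c)&=(p-q)(pq-ac).
\end{align*}
So, up to units on $M$, the equation of the operation is $\phi(a)\phi(c)=1$ in the first case and $\phi(a)\phi(c)=\phi(0)$ in the second. Append two more entries, a new indeterminate $z$ and the rational function $z'$ defined by
\begin{equation}
\label{aux1}
\phi(z)\phi(z')=-1,\qquad\text{respectively}\qquad \phi(0)\phi(z)\phi(z')=-1 .
\end{equation}
Given this, the equation of the operation becomes
\begin{equation}
\label{aux2}
\phi(z)\phi(z')\phi(a)\phi(c)=-1 .
\end{equation}
Both \eqref{aux1} and \eqref{aux2} are equations of relations, whose pivots are the positions of $z'$ and $c$. The entries are still distinct: $z'$ is a nonconstant function of $z$, it differs from $z$ because $\phi(z)^2$ is nonconstant, and no other entry involves $z$. Finally, for each $\nu$ do the same for the equation $c=p+q-a$ with $(p,q,a,c)=(b_{u_\nu},b_{v_\nu},0,b_{w_\nu})$, but put only \eqref{aux1} in the triangular sequence, and call \eqref{aux2} $R_{s+\nu}$.

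In a triangular sequence each equation prescribes the value of some $(b_i-b_l)/(b_j-b_l)$, where $l$ is the pivot, in terms of non-pivots and earlier pivots. As a function of $b_l\ne b_j$ this quotient is an isomorphism onto $\A^1\setminus\{1\}$. Hence the non-pivot coordinates $b_l$, $l\ge2$, define an open immersion of $V$ in affine space. Up to a linear change, they are the $\xi_i$ and the auxiliary indeterminates. For each $\xi\in k^e$ our list is a point of $V$ above $\xi$, with values in the field generated by the auxiliary indeterminates. This proves the first property, and the other two hold by construction.
\end{proof}

We shall also need to correct approximate solutions. For a configuration $b$ over $\K$ put
$$
\Delta(b)=\max_{i\ne j}|b_i-b_j|,\qquad \delta(b)=\min_{i\ne j}|b_i-b_j|/\Delta(b)\le1,
$$
and write $b'\sim b$ if $(b'_i-b'_j)/(b_i-b_j)\in1+\m$ for all $i\ne j$.

\begin{Lem}
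\label{perturb}
Let $R_1,\dots,R_s$ be triangular, let $b$ be a configuration over $\K$, and let $\tau_\sigma\in\K$ satisfy $|\tau_\sigma/\rho_\sigma(b)-1|<\delta(b)^{2s+1}$. Then there is a configuration $b'\sim b$ with $\rho_\sigma(b')=\tau_\sigma$ for all $\sigma$.
\end{Lem}
\begin{proof}
Scale $b$ so that $\Delta(b)=1$, and put $\delta=\delta(b)$ and $\eta_\sigma=\delta^{2(s-\sigma)+3}$. Say that $\alpha'$ is \emph{$\eta$-close} to $\alpha\ne0$ if $|\alpha'/\alpha-1|<\eta$. For $\eta\le1$ this is preserved by products and quotients.

Let $b'_h=b_h$ if $h$ is not a pivot. Suppose that $b'_h$ has been defined also for the first $\sigma-1$ pivots, with $|b'_h-b_h|<\eta_\sigma$. Then the differences of the $b'_h$ defined so far are $\eta_\sigma/\delta$-close to those of the $b_h$. Let $R_\sigma=(i,j,L)$ have pivot $l$. The equation $\rho_\sigma(b')=\tau_\sigma$ prescribes a value $\phi'$ for $(b'_i-b'_l)/(b'_j-b'_l)$, and $\phi'$ is $\eta_\sigma/\delta$-close to $\phi=(b_i-b_l)/(b_j-b_l)$. Since
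$$
\Bigl|\frac{\phi}{\phi-1}\Bigr|=\frac{|b_i-b_l|}{|b_i-b_j|}\le\frac1\delta ,
$$
the number $\phi'-1$ is $\eta_{\sigma+1}$-close to $\phi-1$, and in particular nonzero. So we can define $b'_l$ by $b'_j-b'_l=(b'_i-b'_j)/(\phi'-1)$. This is $\eta_{\sigma+1}$-close to $b_j-b_l$, which gives $|b'_l-b_l|<\eta_{\sigma+1}$. In the end $|b'_h-b_h|<\eta_{s+1}=\delta$ for all $h$, so $b'\sim b$.
\end{proof}

\section{Combs}
\label{combs}

In this section $S=\A^2$. We use the substitution (II) at $p_1$, and we let $X^\circ$ be the variety of clusters for which $p_1$ is the origin and $p_2$ is the origin of the chart following it. The affine group is transitive on the variety of pairs $p_1\prec p_2$, and the orbit map has local sections. So the closed subvariety of $X_{r-1}$ where $p_1\prec p_2$ is locally the product of the variety of pairs with $X^\circ$, compatibly with diagrams. All diagrams in this construction have $p_1\prec p_2$. Closures and intersections may therefore be computed in $X^\circ$, and we write $\Cl(\D)^\circ=\Cl(\D)\cap X^\circ$.

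\subsection{The trunk}

Blow up $p_1$ and then $n+1$ distinct points of $E_1$. We call $\tilde E_1$ the \emph{axis}. The other exceptional curves are the \emph{teeth}, numbered $0,\dots,n$, and the point where a tooth meets the axis is its \emph{foot}. We enlarge the cluster by two kinds of steps.
\begin{itemize}
\item To \emph{cut} the tooth $l$ is to blow up its foot, which is a satellite. The new exceptional curve becomes the tooth $l$.
\item To \emph{bend} at $l$ is to blow up a free point of the tooth $l$. The teeth are replaced by their strict transforms.
\end{itemize}

Fix relations $R_1,\dots,R_m$, an element $l_\sigma$ in each $L_\sigma$, and a set $J\subset\{2,\dots,n\}$. For $\sigma=1,\dots,m$ in turn, perform \emph{stage $\sigma$}:
\begin{quote}
cut every tooth twice; bend at $l_\sigma$; cut each tooth of $L_\sigma\setminus\{l_\sigma\}$; cut $i_\sigma$; cut $j_\sigma$.
\end{quote}
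Then cut every tooth twice, bend at $0$, and cut each tooth of $J$. The resulting cluster is called a \emph{trunk}. Its diagram depends only on the data just fixed, and it has $m+1$ bends. Put $l_0=l_{m+1}=0$.

We use the substitution (I) at the $n+1$ initial points and at the cuts, and (II) at the bends. The axis is then $y=0$ in all charts after the first. A cut at the foot $(a,0)$ divides $y$ by $x-a$. It leaves the abscissae of the feet unchanged, and the new tooth is the line $x=a$. After two cuts, the tooth is the line $x=a$ and the previous tooth is outside the chart. So a bend can be made at $(a,\zeta)$ for any $\zeta\ne0$, and it changes each abscissa $a'$ of a foot to $(a'-a)/\zeta$.

Given a configuration $b$ and nonzero numbers $\zeta_1,\dots,\zeta_{m+1}$, put
$$
\eps_\sigma=\zeta_{\sigma+1}\cdots\zeta_{m+1}\qquad(0\le\sigma\le m+1).
$$
Take the initial points at the abscissae $\eps_0b_l$, and make the $\sigma$-th bend at height $\zeta_\sigma$. This parametrizes a dense open subset of the variety of trunks in $X^\circ$. After $\sigma$ bends the feet have abscissae
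$$
a_{\sigma,l}=\eps_\sigma(b_l-b_{l_\sigma}) .
$$
Thus the nonzero coordinates of the points of the trunk are the $\zeta_\sigma$, the $a_{\sigma,l}$ with $\sigma\le m$ and $l\ne l_\sigma$, and the $b_l$ with $l\in J$.

Let $B$ be the cluster obtained with the same substitutions when every point is the origin of the chart following the previous point. It is unibranched. From the third point on, both coordinate axes of the chart are exceptional curves, so all these points are satellites. Hence $B$ is the only cluster of $X^\circ$ with its diagram, and this diagram does not depend on $k$. The exceptional curve of each satellite of $B$ is a coordinate axis in the following chart, and its free points are the points of this axis other than the origin. Since $\eps_{\sigma-1}=\zeta_\sigma\eps_\sigma$, a trunk with parameters in $\K$ tends to $B$ if and only if
\begin{equation}
\label{tend}
\zeta_1,\dots,\zeta_{m+1}\in\m,\qquad |\eps_m|\,\Delta(b)<1,\qquad b_l\in\m\ \text{ for } l\in J .
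\end{equation}

\subsection{The marks}

Consider the last two cuts of stage $\sigma$. Let $q_\sigma$ be the point where the tooth $i_\sigma$ created there meets the previous tooth $i_\sigma$, and define $q'_\sigma$ likewise with $j_\sigma$. For $l\notin J\cup\{0\}$, let $o_l$ be the foot of the last tooth $l$. We call these points \emph{marks}. They are distinct satellites, and none of them belongs to the trunk.

\begin{Lem}
\label{marks}
Let $R_\sigma=(i,j,L)$, and define $\lambda_\sigma$ by
\begin{equation}
\label{lambda}
\zeta_\sigma=\lambda_\sigma\,\eps_\sigma^{\#L+1}\,(b_i-b_j)\prod_{l\in L}(b_i-b_l).
\end{equation}
In the chart following the last point of stage $\sigma$,
$$
q_\sigma=(a_{\sigma,i},\ \lambda_\sigma),\qquad q'_\sigma=(a_{\sigma,j},\ \rho_\sigma(b)\lambda_\sigma).
$$
In the chart following the last bend, $o_l=(b_l,0)$.
\end{Lem}
\begin{proof}
Write $a_l=a_{\sigma,l}$, so that $a_{l_\sigma}=0$. Just before the bend the tooth $i$ is a vertical line. The substitution (II) turns it into the hyperbola $x(\zeta_\sigma-y)=\zeta_\sigma a_i$, that is, $y=\zeta_\sigma(x-a_i)/(x-a_{l_\sigma})$. After the remaining cuts of the stage, its strict transform is
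$$
y=\frac{\zeta_\sigma}{(x-a_j)\prod_{l\in L}(x-a_l)} .
$$
The new tooth $i$ is the line $x=a_i$, which meets this curve at height $\lambda_\sigma$. Exchanging $i$ and $j$ multiplies this height by $\rho_\sigma(b)$. The last claim is the equality $a_{m+1,l}=b_l$.
\end{proof}

A \emph{comb} is a trunk followed by some of its marks, which will be specified in each application and will always include all the $q_\sigma$. We order the marks so that $q_\sigma$ comes before $q'_\sigma$. Let $\D$ be the diagram of the comb, and let $K(b,\zeta)$ be the comb with the given parameters. The $K(b,\zeta)$ form a dense open subset of $\Cl(\D)^\circ$.

We compare $\D$ with a diagram $\D'$ on the same vertices, defined as follows.
\begin{itemize}
\item On the vertices of the trunk, $\D'$ is the diagram of $B$.
\item $q_\sigma$ is proximate only to the last vertex of stage $\sigma$.
\item $o_l$ is proximate only to the last bend.
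\item $q'_\sigma$ is an immediate successor of $q_\sigma$. It will be a satellite in section \ref{smurphy} and free in section \ref{saps}.
\end{itemize}
Both diagrams have one root. Every relation $<$ of $\D$ holds in $\D'$, so $\Cl(\D)\subset U(\D')$. The coordinates of the trunk, of $q_\sigma$ and of $o_l$ computed above are those of Lemma \ref{coord}. The coordinates of $q'_\sigma$ are obtained by one more substitution, centred at $q_\sigma$.

\section{Every affine scheme occurs as an intersection}
\label{smurphy}

\begin{Teo}
\label{murphy}
Let $Z$ be an affine scheme of finite type over $\Z$. There are ordered Enriques diagrams $\D$ and $\D'$, each with one root, such that for every $k$ and $S$ there is a smooth surjective morphism of schemes
$$
\overline{\Cl(\D)}\cap\Cl(\D')\longrightarrow Z_k .
$$
\end{Teo}

Thus these intersections can have arbitrarily many components, can be nonreduced, and have, up to smooth factors, every singularity defined over the prime field. No other singularities can occur, since for $S=\A^2$ the intersections are themselves defined over the prime field.

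To prove the theorem, take any relations $R_1,\dots,R_m$ and $J=\emptyset$. Consider the comb with all the marks $q_\sigma$, $q'_\sigma$ and $o_1,\dots,o_n$. In $\D'$, let $q'_\sigma$ be proximate to $q_\sigma$ and to the last vertex of stage $\sigma$.

For a cluster with diagram $\D'$ on any surface, the exceptional curve of the last bend has two satellite points. Choose a coordinate on it which is $0$ at the one proximate to the previous point of the trunk, $\infty$ at the other, and $1$ at $o_1$. Its values at $o_1,\dots,o_n$ define a morphism $\beta:\Cl(\D')\to M$.

\begin{Pro}
\label{inter}
The morphism $\beta$ is smooth and surjective. If $Y\subset M$ is the subscheme defined by $R_1,\dots,R_m$, then $\overline{\Cl(\D)}\cap\Cl(\D')=\beta^{-1}(Y)$ as schemes.
\end{Pro}
\begin{proof}
By Remark \ref{plane} and the beginning of section \ref{combs}, we may work in $X^\circ$. Use the substitution (II) at each $q_\sigma$. The clusters of $\Cl(\D')^\circ$ consist of $B$ and the points
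$$
q_\sigma=(0,\lambda_\sigma),\qquad q'_\sigma=(0,\lambda_\sigma),\qquad o_l=(b_l,0),
$$
each written in its own chart, with $(b,\lambda)\in\tilde M\times(\Gm)^m$. This identifies $\Cl(\D')^\circ$ with $\tilde M\times(\Gm)^m$, and $\beta(b,\lambda)=b/b_1$. The first claim follows.

If all $\rho_\sigma(b)\ne1$, then by Lemma \ref{marks} the comb $K(b,\zeta)$ lies in the domain of the coordinates, with
\begin{equation}
\label{qII}
q'_\sigma=\Bigl(\frac{\eps_\sigma(b_{j_\sigma}-b_{i_\sigma})}{\lambda_\sigma(1-\rho_\sigma(b))},\ \rho_\sigma(b)\lambda_\sigma\Bigr).
\end{equation}
These combs are dense in $\Cl(\D)^\circ$. Regard $b_l$ as the coordinate function $x(o_l)$, with $b_0=0$. For $R_\sigma=(i,j,L)$, the polynomial
$$
y(q'_\sigma)\prod_{l\in L}(b_j-b_l)+y(q_\sigma)\prod_{l\in L}(b_i-b_l)
$$
vanishes on these combs, so it belongs to the ideal of $\overline{\Cl(\D)^\circ}$. Its restriction to $\Cl(\D')^\circ$ is $\rho_\sigma-1$ times a unit. So the intersection is a subscheme of $\beta^{-1}(Y)$.

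For the other inclusion, consider the morphism $\iota:\tilde M\times(\Gm)^m\to X^\circ$ which sends $(b,\lambda)$ to the cluster formed by $B$ and the points
$$
q_\sigma=(0,\lambda_\sigma),\qquad q'_\sigma=(0,\rho_\sigma(b)\lambda_\sigma),\qquad o_l=(b_l,0).
$$
Let $(b,\lambda)$ be a $k$-point with all $\rho_\sigma(b)\ne1$. Put $\zeta_{m+1}=t$, and define $\zeta_m,\dots,\zeta_1$ successively by \eqref{lambda}. All $\zeta_\sigma$, and all $\eps_\sigma$ with $\sigma\le m$, are then nonzero multiples of positive powers of $t$. By \eqref{tend}, \eqref{qII} and Lemma \ref{marks}, $K(b,\zeta)$ tends to $\iota(b,\lambda)$. So $\iota$ maps a dense subset into $\overline{\Cl(\D)^\circ}$. As its source is reduced, it factors through this closure. But on the subscheme $\beta^{-1}(Y)$, where all $\rho_\sigma=1$, the morphism $\iota$ coincides with the inclusion of $\Cl(\D')^\circ$ in $X^\circ$. Hence $\beta^{-1}(Y)$ is a subscheme of $\overline{\Cl(\D)^\circ}$.
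\end{proof}

\begin{proof}[Proof of \ref{murphy}]
Write $Z=\Spec\Z[\xi_1,\dots,\xi_e]/(f_1,\dots,f_g)$, and apply Proposition \ref{inter} to the relations $R_1,\dots,R_{s+g}$ of Proposition \ref{encode}. Then $Y$ is an open subscheme of $Z_k\times\A^N$ which surjects onto $Z_k$. So $\beta^{-1}(Y)\to Y\to Z_k$ is smooth and surjective.
\end{proof}

\section{Deciding specialization}
\label{saps}

Let $f=(f_1,\dots,f_g)$ be polynomials in $\Z[\xi_1,\dots,\xi_e]$, given by a circuit. Following Guo, Saxena and Sinhababu \cite{GSS18}, we say that $f$ is \emph{approximately satisfiable} over $k$ if $0\in\overline{f(k^e)}$. Equivalently, $f(\xi)$ tends to $0$ for some $\xi\in\K^e$.

\begin{Teo}
\label{aps}
There are polynomial time algorithms, one producing a pair of ordered Enriques diagrams $(\D,\D')$ from a circuit $f$, and one producing a circuit $f$ from a pair $(\D,\D')$ with the same number of vertices, such that in both cases, for every $k$ and $S$,
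$$
\D\spe\D'\iff f\text{ is approximately satisfiable over }k .
$$
The diagrams produced by the first algorithm have one root, and for them $\overline{\Cl(\D)}\cap\Cl(\D')$ is empty unless $\D\spe\D'$.
\end{Teo}

We prove it in the next two subsections, taking $S=\A^2$ by Remark \ref{plane}.

\subsection{From polynomials to diagrams}

Approximate solutions may have poles, so it is no longer enough to impose the relations modulo $\m$. We shall impose them with much greater precision, by making $q'_\sigma$ free in $\D'$ and adding extra stages.

Take the triangular sequence $R_1,\dots,R_s$ of Proposition \ref{encode}, and let $J$ be the set of all $u_\nu,v_\nu,w_\nu$. Continue the sequence as follows: for each pair $i<j$ choose a third index $l$, and append $2s+1$ copies of $(i,j,\{l\})$. Let $R_1,\dots,R_m$ be the result. The equations of the appended relations will not be imposed; their purpose is the following estimate.

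\begin{Lem}
\label{small}
Let $b$ and $\zeta$ be parameters over $\K$ with $|\eps_m|\,\Delta(b)<1$ and $|\lambda_\sigma|=1$ for all $\sigma\le m$. Then $\zeta_1,\dots,\zeta_m\in\m$, and $|\eps_\sigma|\,\Delta(b)<\delta(b)^{2s+1}$ for all $\sigma\le s$.
\end{Lem}
\begin{proof}
If $|\eps_\sigma|\,\Delta(b)<1$, then \eqref{lambda} gives $|\zeta_\sigma|<|b_{i_\sigma}-b_{j_\sigma}|/\Delta(b)\le1$. Since $\eps_{\sigma-1}=\zeta_\sigma\eps_\sigma$, this applies to all $\sigma\le m$, by descending induction. In particular $|\zeta_\sigma|<\delta(b)$ for at least $2s+1$ values of $\sigma$ with $s<\sigma\le m$, and the claim follows.
\end{proof}

Let $\D$ be the diagram of the comb with marks $q_1,\dots,q_m$, $q'_1,\dots,q'_s$ and $o_1$. In $\D'$, let $q'_\sigma$ be proximate only to $q_\sigma$. These diagrams have $O(mn)$ vertices and are computed in polynomial time. Use the substitution (I) at each $q_\sigma$. The clusters of $\Cl(\D')^\circ$ consist of $B$ and the points
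\begin{equation}
\label{target}
q_\sigma=(0,\mu_\sigma),\qquad q'_\sigma=(0,c_\sigma),\qquad o_1=(\alpha,0),
\end{equation}
with $\mu_\sigma,\alpha\in k^*$ and $c_\sigma\in k$ arbitrary. For $K(b,\zeta)$, Lemma \ref{marks} gives
\begin{equation}
\label{qI}
q'_\sigma=\Bigl(a_{\sigma,j_\sigma},\ \frac{\lambda_\sigma(\rho_\sigma(b)-1)}{\eps_\sigma(b_{j_\sigma}-b_{i_\sigma})}\Bigr).
\end{equation}

\begin{Pro}
If $\overline{\Cl(\D)}$ meets $\Cl(\D')$, then $f$ is approximately satisfiable. If $f$ is approximately satisfiable, then $\D\spe\D'$.
\end{Pro}
\begin{proof}
Suppose that some $K(b,\zeta)$ over $\K$ tends to a cluster \eqref{target}. Then \eqref{tend} holds, $|b_1|=1$, and $|\lambda_\sigma|=1$ for all $\sigma$. For $\sigma\le s$ the ordinate in \eqref{qI} has absolute value at most $1$, so by Lemma \ref{small}
$$
|\rho_\sigma(b)-1|\le|\eps_\sigma|\,\Delta(b)<\delta(b)^{2s+1}.
$$
Lemma \ref{perturb} gives $b'\sim b$ with $\rho_\sigma(b')=1$ for all $\sigma\le s$. Then $b'/b'_1$ is a point of $V(\K)$ whose coordinates with indices in $J$ belong to $\m$. At this point $f_\nu(\xi)\in\m$ for all $\nu$, by the second property in Proposition \ref{encode}. So $f$ is approximately satisfiable.

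Conversely, suppose that $f$ is approximately satisfiable. By the same property, $0$ is in the closure of the image of the polynomial map $(b_l)_{l\in J}$ on $\A^e\times\A^N$. It is then also in the closure of the image of the dense open set $V$. Fix any cluster \eqref{target}. Multiplying a suitable point of $V(\K)$ by $\alpha$, we obtain a configuration $b$ with
$$
b_1=\alpha,\qquad b_l\in\m\ \text{ for }l\in J,\qquad \rho_\sigma(b)=1\ \text{ for }\sigma\le s .
$$
Choose $\zeta_{m+1}\in\m$ nonzero with $|\zeta_{m+1}|\,\Delta(b)<1$, and define $\zeta_m,\dots,\zeta_1$ by \eqref{lambda} with $\lambda_\sigma=\mu_\sigma$. By Lemmas \ref{small} and \ref{perturb} there is $b'\sim b$ with
$$
\rho_\sigma(b')=1+c_\sigma\eps_\sigma(b_{j_\sigma}-b_{i_\sigma})/\mu_\sigma\qquad(\sigma\le s).
$$
Consider $K(b',\zeta)$, with the same $\zeta$ and hence the same $\eps_\sigma$. It satisfies \eqref{tend}. Since $b'\sim b$, the number $b'_1$ tends to $\alpha$, the ordinate of $q_\sigma$ tends to $\mu_\sigma$ by \eqref{lambda}, and the ordinate of $q'_\sigma$ tends to $c_\sigma$ by \eqref{qI}. So $K(b',\zeta)$ tends to the given cluster.
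\end{proof}

\subsection{From diagrams to polynomials}

Now $\D$ and $\D'$ are arbitrary diagrams with $r$ vertices. Put $h=3r+1$.

\begin{Lem}
\label{param}
From $\D$ one can compute in polynomial time a circuit for a polynomial map $\Phi_\D:\A^h\to\A^h$, in such a way that, over every $k$, $\D\spe\D'$ if and only if $\Phi_{\D'}(k^h)\subset\overline{\Phi_\D(k^h)}$.
\end{Lem}
\begin{proof}
We use charts depending on parameters $\theta_1,\dots,\theta_r$. Chart $0$ is $\A^2$. If $p_l=(a_l,c_l)$ lies in chart $l-1$, then chart $l$ has coordinates
\begin{equation}
\label{theta}
x'=(x-a_l)-\theta_l(y-c_l),\qquad y'=(y-c_l)/x' ,
\end{equation}
and the exceptional curve is $x'=0$. The pairs $(\theta,K)$ for which each $p_l$ lies in chart $l-1$ form an open subset of $\A^r\times X_{r-1}$, which the $(\theta_l,a_l,c_l)$ identify with $\A^{3r}$. It surjects onto $X_{r-1}$, because for a given cluster each $\theta_l$ has only to avoid finitely many values. So if $C(\D)\subset\A^{3r}$ is the preimage of $\Cl(\D)$, then $C(\D)$ is irreducible of dimension $r+\dim\D$, and $\D\spe\D'$ if and only if $C(\D')\subset\overline{C(\D)}$.

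We construct a generic point of $C(\D)$. Let the $\theta_l$, and the two coordinates of each root, be indeterminates. A point $p_j$ with immediate predecessor $p_i$ corresponds to a point $(0,t_j)$ of $E_i$ in chart $i$; if $p_j$ is free, let $t_j$ be a new indeterminate. In every case attach to $p_j$ the arc $\gamma_j(z)=(0,t_j+z)$ in chart $i$, and carry it to the later charts by \eqref{theta}. Then $p_j$ is the centre of $\gamma_j$ in chart $j-1$. If $p_j$ is a satellite, proximate also to $p_{i'}$, let $p_{j'}$ be the immediate successor of $p_{i'}$ which precedes $p_j$. Then $(0,t_j)$ is the centre of $\gamma_{j'}$ in chart $i$. This determines all the points recursively.

The centre of $\gamma_j$ in chart $l-1$ equals $p_l$ exactly when $p_i\prec p_l$ and $p_j\le p_l$, and this is read from $\D$. If so, we cancel a factor $z$ from the numerator and the denominator of $y'$. In both cases the constant term of the resulting denominator is $v_1-\theta_lv_2$, where $(v_1,v_2)$ is either the tangent vector of the arc or the difference between its centre and $p_l$. This vector does not involve $\theta_l$. It is nonzero in every characteristic, because $\tilde E_i$ maps isomorphically to $E_i$. So the division is legitimate over every $k$.

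Each cancellation loses one order of precision, so it is enough to start with the arcs modulo $z^{r+1}$. The whole computation thus takes a number of field operations polynomial in $r$, and these do not depend on $k$. It gives a generically injective, hence dominant, rational map from $\A^{r+\dim\D}$ to $C(\D)$. Carrying numerators and denominators separately, we obtain a circuit for polynomials $\Phi_0\ne0,\Phi_1,\dots,\Phi_{3r}$ such that the components of this map are the $\Phi_i/\Phi_0$. Let $\Phi_\D=w\cdot(\Phi_0,\dots,\Phi_{3r})$, where $w$ is one more variable, and add unused variables so as to have $h$ of them. The closure of the image of $\Phi_\D$ is the affine cone over the projective closure of $C(\D)$, and the claim follows.
\end{proof}

We use the following standard degree bound. If a polynomial map to $\A^g$ has components of degree at most $d$, with $d\ge1$, then the closure of its image is the zero set of polynomials of degree at most $d^g$. Indeed, its graph has degree at most $d^g$ by B\'ezout's inequality, a linear projection does not increase the degree, and an irreducible variety is the zero set of polynomials whose degrees do not exceed its own (see \cite{Hei83}). The next argument combines this bound with the classical substitution of Kronecker.

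\begin{proof}[End of the proof of \ref{aps}]
Let $d=2^c$, where $c$ bounds the sizes of the circuits for $\Phi_\D$ and $\Phi_{\D'}$; then $d$ bounds their degrees. Put $Q=2d^{h+1}$, $N=Q^h$ and
$$
\gamma(\tau)=\Phi_{\D'}(\tau,\tau^Q,\dots,\tau^{Q^{h-1}}).
$$
In the variables $\tau$, $\tau'$ and $u=(u_1,\dots,u_h)$, let
$$
f=\bigl(\tau,\ \ \tau\tau'-1,\ \ {\tau'}^N(\Phi_\D(u)-\gamma(\tau))\bigr).
$$
By repeated squaring, $f$ has a circuit which can be written down in polynomial time.

If $\D\spe\D'$, then $\gamma(\tau)\in\overline{\Phi_\D(k^h)}$ for all $\tau\in k^*$. Taking $\tau'=1/\tau$, we see that the closure of the image of $f$ contains $(\tau,0,0)$ for all $\tau\in k^*$. Hence it contains $0$.

If $\D\not\spe\D'$, there is a polynomial $G$ over $k$, of degree at most $d^h$, with $G\circ\Phi_\D=0$ and $G\circ\Phi_{\D'}\ne0$. The latter has degree less than $Q$, so $G(\gamma(\tau))$ is a nonzero polynomial of degree less than $N$. Suppose that $f$ tends to $0$ at a point $(\tau,\tau',u)$ over $\K$. Then $0<|\tau|<1$, so $|G(\gamma(\tau))|>|\tau|^N$. On the other hand $|\tau'|=1/|\tau|$, so $\gamma(\tau)$ and $\Phi_\D(u)$ are congruent modulo $\tau^N\m$, and their coordinates have absolute value at most $1$. As $G(\Phi_\D(u))=0$, this gives $|G(\gamma(\tau))|<|\tau|^N$, a contradiction.
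\end{proof}

\subsection{Complexity and characteristic}

\begin{Cor}
In every fixed characteristic, the problem of deciding whether $\D\spe\D'$ is NP-hard and belongs to PSPACE.
\end{Cor}
\begin{proof}
Both statements hold for approximate satisfiability \cite[Theorem 2]{GSS18}. For the first, note that $\xi^2-\xi\in\m$ forces $\xi$ to tend to $0$ or $1$, so Boolean satisfiability is a special case in every characteristic.
\end{proof}

For recent work placing approximate satisfiability in the counting hierarchy, see \cite{BSTW26}, \cite{AHPS26} and \cite{AGOS26}.

\begin{Cor}
\label{chars}
The relation $\D\spe\D'$ depends on $k$ only through its characteristic. A set $\Sigma$ of characteristics is the set where $\D\spe\D'$ holds, for some pair of diagrams, if and only if either $\Sigma$ is finite and $0\notin\Sigma$, or $\Sigma$ is cofinite and $0\in\Sigma$.
\end{Cor}
\begin{proof}
By the degree bound, a system $f$ of $g$ polynomials of degree at most $d$ fails to be approximately satisfiable if and only if there is $G$ of degree at most $d^g$ with $G(0)=1$ and $G\circ f=0$. This is a finite system of linear equations over $\Z$ for the coefficients of $G$. Its solvability depends only on the characteristic, and is the same for almost all primes as in characteristic $0$. Conversely, let $N$ be a positive integer. The constant $f=N$ is approximately satisfiable exactly in the characteristics which are primes dividing $N$, and $f=N\xi-1$ exactly in the others. Now apply Theorem \ref{aps}.
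\end{proof}

\section{Forgetting the ordering}
\label{unord}

Say that an unordered Enriques diagram $\Du$ specializes to $\Du'$ if this holds for some admissible orderings of them. The freedom in the choice of the orderings can be removed by adding free vertices.

\begin{Pro}
\label{forget}
Let $\D$ and $\D'$ be ordered diagrams with $r$ vertices. Let $\Du$ and $\Du'$ be obtained from them by giving the $i$-th vertex $r+1-i$ new free immediate successors, for each $i$, and forgetting the ordering. Then $\Du$ specializes to $\Du'$ if and only if $\D\spe\D'$.
\end{Pro}
\begin{proof}
Suppose that $\hat\D\spe\hat\D'$ for orderings $\hat\D$, $\hat\D'$ of $\Du$, $\Du'$, and identify their vertices by means of the orderings. Then $\Cl(\hat\D)$ meets $U(\hat\D')$, so every relation $<$ of $\hat\D$ holds in $\hat\D'$. By Lemma \ref{reorder} we may renumber both diagrams so that $\hat\D'$ begins with $\D'$.

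In each diagram the new vertices are exactly the maximal ones, and their number is the same. A vertex maximal in $\hat\D'$ is maximal in $\hat\D$, so the first $r$ vertices of $\hat\D$ are those of $\D$, in some order. Let $\kappa_i$ be the number of new immediate successors of the $i$-th vertex of $\hat\D$. The $\kappa_i$ are a permutation of $1,\dots,r$. A new vertex whose immediate predecessor in $\hat\D'$ is $p_i$ has, in $\hat\D$, an immediate predecessor of index at most $i$. Hence
$$
\kappa_1+\dots+\kappa_i\ge r+(r-1)+\dots+(r+1-i)
$$
for all $i$, which forces $\kappa_i=r+1-i$. So $\hat\D$ begins with $\D$, and projecting to $X_{r-1}$ gives $\D\spe\D'$.

For the converse it suffices to show that $\D\spe\D'$ is preserved when a last vertex, proximate only to $p_i$, is added to both diagrams. Take $S$ projective, and consider the family of the surfaces $S_K$ over $T=\overline{\Cl(\D)}$, which is an irreducible subvariety of $X_r$. The divisors $E_i^\D$ are the restrictions to the fibres of one divisor class, and each of them is the only member of its linear system. By Grauert's theorem their union $H$ is locally defined by one equation in the family. So all components of $H$ have dimension $\dim T+1$. Let $H_0\subset H$ consist of the free points of the curves $E_i^\D=\tilde E_i$ over $\Cl(\D)$. Its complement in $H$ has dimension at most $\dim T$, so $H_0$ is dense in $H$. Now $H_0$ is the variety of the enlarged diagram $\D$. The variety of the enlarged diagram $\D'$ is contained in $H$, because $\tilde E_i$ is always a component of $E_i^\D$.
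\end{proof}

By Theorem \ref{aps} and Proposition \ref{forget}, approximate satisfiability reduces in polynomial time to specialization of unordered diagrams. The latter is therefore NP-hard too, and every set of characteristics in Corollary \ref{chars} occurs for it.

\end{document}
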